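\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathfrak{B}}

\begin{document}
\title{\bf Shoda pairs of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A complete and irredundant set of Shoda pairs is constructed for every finite group $G$. The pairs are read off from rooted trees which can be built in time $|G|^{O(\log\log|G|)}$. This extends a construction of Bakshi and Kaur, which applies to a proper subclass of the monomial groups and is irredundant under an additional condition. The main tool is a covering theorem for core-free subgroups. An example shows that its exponent has the best possible order of magnitude.
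\end{abstract}

\section{Introduction}
Let $G$ be a finite group and let $\lambda$ be a linear character, with kernel $K$, of a subgroup $H$. In the form given to it by Olivieri, del R\'{\i}o and Sim\'on \cite{OdRS}, Shoda's criterion reads as follows:
\begin{quote}
$\lambda^G$ is irreducible exactly when $H$ contains every $g\in G$ such that $[H,g]\cap H\subseteq K$.
\end{quote}
When this happens, $(H,K)$ is called a Shoda pair of $G$. The pair determines the Galois conjugacy class of $\lambda^G$, and hence a primitive central idempotent of $\mathbb{Q}G$, which it is said to realize. This idempotent can be written down from $H$ and $K$ (\cite{OdRS}, Theorem 2.1). Two Shoda pairs are equivalent if they realize the same idempotent, and a set containing one pair from each equivalence class is called complete and irredundant. If $G$ is monomial, such a set gives all the primitive central idempotents of $\mathbb{Q}G$.

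Bakshi and Maheshwary \cite{BM,BM1} constructed such a set for normally monomial groups. Bakshi and Kaur \cite{BK} then treated the class $\mathcal{C}$ of groups in which every non-abelian section has a non-central abelian normal subgroup (this is the definition as corrected in \cite{BK2}). For $G\in\mathcal{C}$, they obtain a complete set of Shoda pairs from the leaves of certain trees of character triples (\cite{BK}, Theorem 2). Their set is irredundant if, and only if, these leaves satisfy a condition which they call being good (\cite{BK}, Theorem 3). Their later theory of generalized strongly monomial groups \cite{BK2,BK3} describes the simple components of $\mathbb{Q}G$ for a larger class, once suitable pairs are known.

The class $\mathcal{C}$ is closed under subgroups and consists of monomial groups, whereas by a theorem of Dade every solvable group embeds in a monomial group (see \cite{BK3}). So $\mathcal{C}$ omits many monomial groups. For an arbitrary group one can search through all the subgroups, at a cost of $|G|^{O(\log|G|)}$. We know of no better bound in the literature, even for monomial groups. Listing all the Shoda pairs cannot be essentially faster: for $p$ odd, an extraspecial group of order $p^{2n+1}$ has more than $p^{n(n+1)/2}$ maximal abelian subgroups, and each is normal and occurs in a Shoda pair.

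In this paper we remove the hypothesis $G\in\mathcal{C}$ and the condition on the leaves, while avoiding such a search. Our main result, Theorem \ref{main}, gives the following.
\begin{quote}
For every finite group $G$ and every $\chi\in\Irr G$ there is a rooted directed tree with at most $\chi(1)^{O(\log\log|G|)}$ leaves, one of which exhibits $\chi$ as a monomial character whenever $\chi$ is monomial. These trees yield a complete and irredundant set of Shoda pairs of $G$, and decide whether $G$ is monomial, in deterministic time $|G|^{O(\log\log|G|)}$.
\end{quote}

As in \cite{BK}, we use Clifford's correspondence for abelian normal subgroups for as long as possible. That this preserves monomiality is an observation of Isaacs (\cite{Is}, Problem 6.11), used systematically by Loukaki \cite{Lo}. Unlike \cite{BK}, we follow one character at a time, which requires character tables but makes irredundancy automatic. The real difficulty, absent in $\mathcal{C}$, arises when all abelian normal subgroups have become central. At that point the subgroup we seek is core-free modulo the centre. We show that all non-trivial core-free subgroups lie in the members of a family which is small when counted by index (Theorem \ref{cover}). We prove this by recovering the members of the family from a few random elements. The link between random generation and counting subgroups by index comes from the work of Mann and Shalev \cite{MS} and Lubotzky \cite{Lu}.

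Section 2 introduces the notion of smallness that we need and applies it to normalizers. In section 3 we count reducible subgroups of linear groups and deduce the covering theorem. The trees are constructed in section 4. The examples in section 5 show, among other things, that the exponent in the covering theorem is optimal up to a constant factor. Whether the construction can be replaced by a polynomial-time one for all groups is left open.

\section{Thin sets of subgroups}
Logarithms are to base $2$, and all implied constants are absolute. We write $F(X)$ for the Fitting subgroup of $X$ and $O_q(X)$ for its largest normal $q$-subgroup. A subgroup is core-free if it contains no non-trivial normal subgroup of the whole group. Random elements of a group are uniform and independent.

Fix an integer $\ell\ge2$ and put $t=\log\ell$. In sections 2 and 3, $X$ denotes a group of order at most $2^\ell$, given by its multiplication table. We say that something can be computed \emph{quickly} if a deterministic algorithm finds it in time $2^{O(\ell t)}$. For instance, we can run quickly through all tuples of $O(t)$ elements of $X$.

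A set $\mathcal{F}$ of proper subgroups of $X$ \emph{covers} a subgroup $Y$ if some member of $\mathcal{F}$ contains $Y$. We call $\mathcal{F}$ \emph{$s$-thin} if
\[
\sum_{M\in\mathcal{F}}[X:M]^{-s}\le1 .
\]
Every index is at least $2$. So if the sum is at most $N$, where $N\ge1$, then $\mathcal{F}$ is $(s+\log N)$-thin. In particular, a union of $\ell^{O(1)}$ sets that are $O(t)$-thin is $O(t)$-thin. Thinness is preserved on taking preimages under a surjective homomorphism. Note also that $k$ random elements of $X$ all lie in $M$ with probability $[X:M]^{-k}$, and that given this event they are random elements of $M$.

We shall use two known theorems.
\begin{description}
\item[(A)] (Zenkov \cite{Ze}; Passman \cite{Pa} for solvable groups.) In any finite group $M$, the subgroup $O_q(M)$ is the intersection of three Sylow $q$-subgroups.
\item[(B)] (Mann and Shalev \cite{MS}, Pyber; see \cite{Lu}, Theorem 1.3.) There is an absolute constant $c$ such that, for every $n$, a finite group has at most $n^c$ core-free maximal subgroups of index $n$.
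\end{description}

\begin{prop}\label{local}
One can quickly compute an $O(t)$-thin set $\mathcal{L}(X)$ which covers every subgroup $Y\le X$ having a minimal normal subgroup $E$ of one of the following kinds:
\begin{description}
\item[(i)] $E$ is abelian and is not contained in $F(X)$;
\item[(ii)] $E$ is non-abelian and is not normal in $X$.
\end{description}
\end{prop}

We first prove an elementary lemma in the spirit of the theorem of Alon and Roichman \cite{AR}.

\begin{lemma}\label{half}
Let a finite group $Y$ act linearly on an $n$-dimensional space $V$, over $\mathbb{C}$ or over an algebraically closed field of prime characteristic not dividing $|Y|$. If $k\ge\log n+1$, then with probability at least $1/2$ the subgroup generated by $k$ random elements of $Y$ has the same fixed vectors as $Y$. The same holds for the orbits of $Y$ on a set of $n$ points.
\end{lemma}
{\bf Proof.} In positive characteristic the Brauer character of $V$ is an ordinary character, and it gives the dimension of the fixed space of each subgroup. So we may assume that $V$ is a unitary representation. Let $U$ be a subspace orthogonal to the fixed space of $Y$, and let $\pi$ be the orthogonal projection onto $U$. For $y\in Y$, let $f(y)$ be the dimension of the space of vectors in $U$ fixed by $y$. Extending an orthonormal basis of that space to one of $U$, we get
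\[
\operatorname{Re}\operatorname{tr}(\pi y)\ge f(y)-(\dim U-f(y)).
\]
The left side has average $0$ over $Y$, so $f(y)$ has average at most $\frac12\dim U$. Thus, after $k$ random elements, the space of their common fixed vectors orthogonal to the fixed space of $Y$ has expected dimension at most $n2^{-k}\le1/2$. It is therefore zero with probability at least $1/2$. For orbits, use the complex permutation module. $\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{local}.} Fix an integer $k=O(t)$ with $k\ge2t+c+3$.

(i) Let $q$ be a prime dividing $|X|$. A $q$-subgroup $Q$ is called radical if $Q=O_q(N_X(Q))$. Let $\mathcal{L}_q$ consist of the normalizers of the non-normal radical $q$-subgroups.

Suppose that $E$ is a $q$-group as in (i). Put $Q_0=E$ and $Q_{i+1}=O_q(N_X(Q_i))$. This chain increases to a radical subgroup $Q$, and $Y$ normalizes every term. Since $E\le Q$ and $E\not\le F(X)$, the subgroup $Q$ is not normal in $X$. So $\mathcal{L}_q$ covers $Y$.

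Now let $Q$ be any radical $q$-subgroup, and put $M=N_X(Q)$. Choose a Sylow $q$-subgroup $S$ of $X$ such that $P=S\cap M$ is a Sylow subgroup of $M$. Let bars denote images in $M/Q$. By (A), $\bar M$ has Sylow $q$-subgroups $P_1,P_2,P_3$ with trivial intersection. Hence, for $D\le\bar M$ and $x\in\bar M$,
\[
|D|\le\prod_{i=1}^3\,[D:D\cap P_i^x].
\]
Taking logarithms and averaging over $x$, we see that $\log|D\cap\bar P^x|$ has average at most $\frac23\log|D|$. So the logarithm of the order of the intersection of $k$ random conjugates of $\bar P$ has expectation at most $\ell(2/3)^k\le1/2$. Therefore random elements $x_1,\dots,x_k$ of $M$ satisfy $\bigcap P^{x_i}=Q$ with probability at least $1/2$. In that event the $q$-group $I=\bigcap S^{x_i}$ contains $Q$, and $N_I(Q)=I\cap M=Q$. This forces $I=Q$.

It follows that $k$ random Sylow $q$-subgroups of $X$ intersect in $Q$ with probability at least $\frac12[X:M]^{-k}$. Summing over $Q$ gives $\sum_{M\in\mathcal{L}_q}[X:M]^{-k}\le2$. We can compute $\mathcal{L}_q$ quickly by testing all intersections of $k$ Sylow subgroups.

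(ii) Let $\mathcal{L}_0$ consist of the proper subgroups of the form $M=N_X(E)$, where $E$ is a non-abelian minimal normal subgroup of $M$. This set covers every $Y$ as in (ii).

Fix such $M$ and $E$, and let $M_0$ be generated by random elements $x_1,\dots,x_k$ of $M$. The group $B=M_0E$ depends only on the cosets $x_iE$. By Lemma \ref{half}, with probability at least $1/2$ it is transitive on the simple factors of $E$, so that $E$ is minimal normal in $B$. Fix cosets for which this holds.

If $M_0\ne B$, then $M_0$ lies in a maximal subgroup $L$ of $B$ with $LE=B$. Let $C$ be the core of $L$ in $B$. The primitive group $B/C$ has the non-abelian minimal normal subgroup $EC/C$. Hence it has at most two minimal normal subgroups, and the intersection of their centralizers is trivial. Thus $C$ is the intersection of the centralizer of $E$ in $B$ with the centralizer of some chief factor of $B$. By the Jordan--H\"older theorem there are at most $\ell$ possibilities for $C$, so by (B) there are at most $\ell n^c$ subgroups $L$ of index $n$. Given the cosets, all the $x_i$ lie in $L$ with probability $[E:E\cap L]^{-k}=[B:L]^{-k}$. The conditional probability that $M_0\ne B$ is therefore at most $\ell\sum_{n\ge2}n^{c-k}\le1/2$.

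We have shown that, with probability at least $\frac14[X:M]^{-k}$, $k$ random elements of $X$ generate a subgroup having $E$ as a minimal normal subgroup. A subgroup of $X$ has at most $\ell$ non-abelian minimal normal subgroups. Summing over $E$, we obtain $\sum_{M\in\mathcal{L}_0}[X:M]^{-k}\le4\ell$. We can compute $\mathcal{L}_0$ quickly by testing the minimal normal subgroups of all subgroups generated by $k$ elements.

Finally, take for $\mathcal{L}(X)$ the union of $\mathcal{L}_0$ and the at most $\ell$ sets $\mathcal{L}_q$. $\Box$

\section{Core-free subgroups}
The purpose of this section is to prove the following theorem. The trivial group counts as an empty direct product.

\begin{theorem}\label{cover}
Suppose that $F(X)$ is a direct product of minimal normal subgroups of $X$. Then one can quickly compute an $O(t)$-thin set $\mathcal{M}(X)$ which covers every non-trivial core-free subgroup of $X$.
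\end{theorem}

What Proposition \ref{local} leaves to be done concerns the action of $X$ on $F(X)$. Let $p\le2^\ell$ be a prime and let $\FF$ be the algebraic closure of $\FF_p$. Representations over $\FF$ are supplied to our algorithms as matrices over a finite field of degree at most $2^\ell$ over $\FF_p$.

\begin{prop}\label{red}
Let $X$ act irreducibly on an $\FF$-space $W$ of dimension at most $\ell$. Then one can quickly compute an $O(t)$-thin set $\mathcal{R}(X,W)$ which covers every subgroup of $X$ that is reducible on $W$.
\end{prop}

Here $p$ may divide $|X|$, so Lemma \ref{half} does not apply directly. Instead we use a random procedure which searches for invariant subspaces by Clifford theory. We begin with one step of it.

Let $X\le\PGL(W)$, where $d=\dim W\ge2$. For $D\le X$, let $\tilde D$ be the preimage of $D$ in $\operatorname{SL}(W)$, and let $\FF[D]\subseteq\operatorname{End}(W)$ be the linear span of $\tilde D$. If $X$ is irreducible, then $\tilde X$ has no non-trivial normal $p$-subgroup. The preimage of $F(X)$ is nilpotent and normal, so its order is then prime to $p$.

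Suppose that $\BB=\FF[D]$ is semisimple, with primitive central idempotents $f_1,\dots,f_n$. Write $f_1W=S\otimes W'$, where $S$ is the simple $f_1\BB$-module, and put $d'=\dim W'$. The $\BB$-submodules of $f_1W$ are the spaces $S\otimes U'$ with $U'\le W'$. Let $T$ be the group of elements of $X$ which normalize $\BB$ and fix $f_1$. By the Skolem--Noether theorem, each of them acts on $S\otimes W'$ as a tensor product of two maps. The second factor defines a homomorphism $T\to\PGL(W')$, whose image we denote by $X^*$.

\begin{lemma}\label{desc}
In this situation, suppose that $D\unlhd Y\le X$, that $Y$ is reducible on $W$, and that $b=\dim\BB\ge2$.
\begin{description}
\item[(i)] If $Y$ is intransitive on $\{f_1,\dots,f_n\}$, put $U_1=f_1W$.
\item[(ii)] If $Y$ is transitive, then $2\le d'\le d/2$ and $b\le(d/d')^2$. The image $Y^*$ of $Y\cap T$ in $X^*$ is reducible on $W'$, and $[X^*:Y^*]\le[X:Y]$. In this case put $U_1=S\otimes U'$, where $U'$ is any proper non-zero $Y^*$-invariant subspace of $W'$.
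\end{description}
In either case $U=\sum_{y\in Y}yU_1$ is a proper non-zero $Y$-invariant subspace of $W$. Moreover $U=\sum_{y\in Y_0}yU_1$ for every $Y_0\le Y$ with the same orbits as $Y$ on the $f_i$.
\end{lemma}
{\bf Proof.} In the transitive case, $d=nwd'$ and $b=nw^2$, where $w=\dim S$. As $b\ge2$, we have $nw\ge2$. Hence $d'\le d/2$ and $b\le(d/d')^2$. A proper non-zero $Y$-invariant subspace $V$ is a $\BB$-submodule, so it is the direct sum of the spaces $f_iV$, and $Y$ permutes these transitively. Therefore $f_1V=S\otimes V'$ for a proper non-zero $Y^*$-invariant subspace $V'$. In particular $d'\ge2$. Also $[X^*:Y^*]\le[T:Y\cap T]\le[X:Y]$.

In both cases $U_1$ is invariant under $Y\cap T$, the stabilizer of $f_1$ in $Y$. So $yU_1$ depends only on the image of $f_1$ under $y$, which gives the last assertion. In case (i), some $f_i$ annihilates $U$. In case (ii), $f_1U=U_1\ne f_1W$. Hence $U\ne W$. $\Box$

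\medskip\noindent
\underline{\bf The procedure $\mathsf{P}(X,W)$}

\medskip\noindent
Fix an integer $s=O(t)$, depending only on $\ell$, such that all the sets of Proposition \ref{local} are $s$-thin. To \emph{sample} from a group $R$ means to choose an integer $k$ with $1\le k\le8t$, with probability $2^{-k}$, and to form the subgroup generated by $k$ random elements of $R$. Whenever the stated probabilities have sum less than $1$, the procedure fails with the remaining probability. All other choices are made by a fixed deterministic rule.

The input is $X\le\PGL(W)$ with $2\le d=\dim W\le\ell$. If $X$ is reducible, return a proper non-zero $X$-invariant subspace. Otherwise make one of the following four moves, each with probability $1/4$.
\begin{enumerate}
\item Return a line of $W$.
\item Choose $X_1\in\mathcal{L}(X)$ with probability $[X:X_1]^{-s}$, and return the result of $\mathsf{P}(X_1,W)$.
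\item Sample a subgroup $D$ from $F(X)$, and put $\BB=\FF[D]$.
\item List the non-abelian minimal normal subgroups of $X$ as $E_1,E_2,\dots$. Choose $E_j$ with probability $1/(j(j+1))$, and put $\BB=\FF[E_j]$.
\end{enumerate}
After move 3 or 4 the algebra $\BB$ is semisimple, by the theorem of Maschke or of Clifford. Form $f_1,S,W',X^*$ from $\BB$, and toss a fair coin. On heads, put $U_1=f_1W$. On tails, fail unless $2\le d'\le d/2$; otherwise put $U_1=S\otimes U'$, where $U'$ is the result of $\mathsf{P}(X^*,W')$. Finally, sample a subgroup $Y_0$ from $X$ and return $\sum_{y\in Y_0}yU_1$, failing if this sum is $W$.

A \emph{run} is the record of the moves, the groups $X_1$, the algebras $\BB$, the coin tosses and the returned subspaces, including those of the recursive calls. The sampled elements and subgroups are \emph{not} recorded. The distribution of each entry of the record is determined by the earlier entries. Move 2 at least halves $|X|$, and the other recursive call at least halves $d$ without increasing $|X|$. So a run has $O(\ell)$ entries.

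\begin{lemma}\label{run}
Put $u(d)=s+2+42\log d$. If $Y\le X$ is reducible on $W$ and has index $m$, then some run of $\mathsf{P}(X,W)$ of probability at least $m^{-u(d)}$ returns a proper non-zero $Y$-invariant subspace.
\end{lemma}
{\bf Proof.} We use induction on $d+|X|$. If $X$ is reducible, the only run has probability $1$ and does what is required. So assume that $X$ is irreducible. Then $m\ge2$, and each move has probability at least $m^{-2}$. If $Y=1$, use move 1. If $Y\le X_1\in\mathcal{L}(X)$, then move 2 and induction give a suitable run of probability at least
\[
\tfrac14[X:X_1]^{-s}[X_1:Y]^{-u(d)}\ge m^{-u(d)} .
\]
In the remaining case, Proposition \ref{local} shows that either $Y\cap F(X)\ne1$ or $Y$ contains some $E_j$. If the former holds, put $D=Y\cap F(X)$. Otherwise put $D=E_j$, for the least $j$ with $E_j\le Y$. Then $D\unlhd Y$, the algebra $\BB=\FF[D]$ is semisimple, and its dimension $b$ satisfies $2\le b\le d^2$. Let $k=\lceil2\log b\rceil+1$, so that $k\le4\log b\le8t$.

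We claim that the appropriate move, once chosen, produces $\BB$ with probability at least $m^{-9\log b}$. First let $D=Y\cap F(X)$. Let $\tilde D$ act on $\BB$ by left multiplication. Conjugation then gives an action of $D$ on $\operatorname{End}_{\FF}(\BB)$, which has dimension $b^2$. The fixed vectors of a subgroup $D_0$ form the commutant of $\FF[D_0]$. If $D_0$ has the same fixed vectors as $D$, then $\FF[D_0]=\BB$ by the double centralizer theorem, since both algebras are semisimple. Now $p\nmid|D|$ and $[F(X):D]\le m$. By Lemma \ref{half}, move 3 produces $\BB$ with probability at least
\begin{equation}\label{sample}
2^{-k}\cdot m^{-k}\cdot\tfrac12\ \ge\ m^{-2k-1}\ \ge\ m^{-9\log b}.
\end{equation}
Next let $D=E_j$. A normal subgroup of $X$ inside $E_1\times\dots\times E_{j-1}$ is a product of some of the factors, and no factor lies in $Y$. So this group acts faithfully on the $m$ cosets of $Y$. Hence $2^{j-1}\le m!\le2^{m(m-1)}$, and $j+1\le m^2$. Move 4 therefore produces $\BB$ with probability at least $m^{-4}$. The claim follows.

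Take heads in case (i) of Lemma \ref{desc}, and tails in case (ii). This has probability $1/2\ge m^{-1}$. In case (ii), induction provides a run of $\mathsf{P}(X^*,W')$ of probability at least $m^{-u(d')}$ which returns a suitable $U'$. There are at most $b$ idempotents $f_i$. So, by Lemma \ref{half} and the estimate (\ref{sample}), with probability at least $m^{-9\log b}$ the last sample $Y_0$ lies in $Y$ and has the same orbits on the $f_i$ as $Y$. By Lemma \ref{desc}, all such $Y_0$ give the same $Y$-invariant subspace. They therefore contribute to a single run.

Apart from the recursive call, this run has probability at least
\[
m^{-2}\cdot m^{-9\log b}\cdot m^{-1}\cdot m^{-9\log b}\ge m^{-21\log b}.
\]
In case (i) this is at least $m^{-42\log d}\ge m^{-u(d)}$. In case (ii) the whole run has probability at least $m^{-42\log(d/d')}m^{-u(d')}=m^{-u(d)}$. $\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{red}.} We may assume that $\dim W\ge2$ and replace $X$ by its image in $\PGL(W)$. Put $u=\lceil u(\ell)\rceil=O(t)$. Let $\mathcal{R}(X,W)$ consist of the subgroups $M$ for which some run of probability at least $[X:M]^{-u}$ returns a subspace with stabilizer $M$. These subgroups are proper, as $X$ is irreducible. Distinct runs are disjoint events, so $\mathcal{R}(X,W)$ is $u$-thin. If $Y$ is maximal among the reducible subgroups, then it is the full stabilizer of the subspace given by Lemma \ref{run}. Hence $Y\in\mathcal{R}(X,W)$, and every reducible subgroup is covered.

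To compute this set, extend partial runs one entry at a time, discarding those of probability less than $2^{-\ell u}$. At most $2^{\ell u}$ partial runs of each length survive. The exact distribution of the next entry is found by computing $\mathcal{L}(X)$ or by running through all tuples of at most $8t$ elements.

The linear algebra takes place over finite fields. To split a semisimple algebra of matrices of size at most $\ell$, or to find an invariant subspace, we need an extension of degree at most $2^\ell$, since the degrees of the fields involved have sum at most $\ell$. A run does this $O(t)$ times, so every field used has degree $2^{O(\ell t)}$ over $\FF_p$. Constructing these fields \cite{Sh} and carrying out these operations \cite{Ro} take deterministic time polynomial in $p$, the degree and $\ell$. The whole computation is therefore quick. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{cover}.} By hypothesis, each $O_p(X)$ is a completely reducible $\FF_pX$-module. As $\FF_p$ is perfect, $O_p(X)\otimes\FF$ is a direct sum of irreducible modules $W_i$. Counted over all $p$, their dimensions have sum at most $\ell$.

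Let $W_i$ and $W_j$ be non-isomorphic summands for the same prime. Let $\mathcal{I}_{ij}$ consist of those subgroups which are irreducible on $W_i$ and have the form
\[
M=\{x\in X\mid x\phi=\phi x\}
\]
for a linear bijection $\phi:W_i\to W_j$. These subgroups are proper. Let $k=u+1$, with $u$ as in the last proof. By Proposition \ref{red} applied to $M$, the probability that $k$ random elements of $M$ generate a subgroup which is reducible on $W_i$ is at most
\[
\sum_{L\in\mathcal{R}(M,W_i)}[M:L]^{-k}\le\tfrac12 .
\]
If the subgroup $M_0$ which they generate is irreducible, then $\operatorname{Hom}_{M_0}(W_i,W_j)=\FF\phi$ by Schur's lemma, so $M_0$ determines $M$. Thus $k$ random elements of $X$ determine $M$ in this way with probability at least $\frac12[X:M]^{-k}$. Hence $\mathcal{I}_{ij}$ is $(k+1)$-thin, and it can be computed quickly from all the $k$-tuples.

Let $\mathcal{M}(X)$ be the union of $\mathcal{L}(X)$, the sets $\mathcal{R}(X,W_i)$ and the sets $\mathcal{I}_{ij}$, over all $p$. There are at most $1+\ell+\ell^2$ of these sets, so $\mathcal{M}(X)$ is $O(t)$-thin.

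Suppose that a non-trivial core-free subgroup $Y$ is not covered, and let $E$ be a minimal normal subgroup of $Y$. Then $E$ is not normal in $X$, so Proposition \ref{local} gives $E\le O_p(X)$ for some $p$. Every $W_i$ is irreducible under $Y$, and non-isomorphic $W_i$ remain non-isomorphic under $Y$. By the density theorem, $Y$ and $X$ span the same algebra of endomorphisms of $O_p(X)\otimes\FF$. The $Y$-invariant subspace $E\otimes\FF$ is therefore $X$-invariant. This means that $E\unlhd X$, a contradiction. $\Box$

\section{A construction of Shoda pairs}
Let $G$ be any finite group, and take $\ell=\max\{2,\lceil\log|G|\rceil\}$. Thus $t=O(\log\log|G|)$ for $|G|\ge3$. Consider pairs $(J,\psi)$ with $J\le G$ and $\psi\in\Irr J$. As usual, $Z(\psi)/\ker\psi$ denotes the centre of $J/\ker\psi$. Call $(J,\psi)$ \emph{rigid} if $\psi$ is non-linear and every abelian normal subgroup of $J/\ker\psi$ is central. Lemma \ref{rigid} below shows that Theorem \ref{cover} then applies to $J/Z(\psi)$. We define the \emph{successors} of $(J,\psi)$ as follows.
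\begin{enumerate}
\item If $\psi$ is linear, there are no successors.
\item If $\psi$ is non-linear and $(J,\psi)$ is not rigid, choose a non-central abelian normal subgroup $A/\ker\psi$ of $J/\ker\psi$ and an irreducible constituent $\varphi$ of $\psi_A$. The only successor is $(I_J(\varphi),\eta)$, where $I_J(\varphi)$ is the inertia group and $\eta$ is the Clifford correspondent of $\psi$ over $\varphi$.
\item If $(J,\psi)$ is rigid, the successors are all the pairs $(M,\eta)$ with
\[
Z(\psi)\le M,\qquad M/Z(\psi)\in\mathcal{M}(J/Z(\psi)),\qquad\eta\in\Irr M,\qquad\eta^J=\psi .
\]
\end{enumerate}
In rule 2 the character $\varphi$ is linear, and it is not $J$-invariant because $A\not\le Z(\psi)$. So every successor $(M,\eta)$ has $M\ne J$ and $\eta^J=\psi$.

For $\chi\in\Irr G$, let $\mathcal{G}_\chi$ be the rooted directed tree with root labelled $(G,\chi)$ in which each vertex has one child for each successor of its label. We refer to vertices by their labels, although a label may occur more than once.

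\begin{theorem}\label{main}
Let $G$ be a finite group, and let $\mathcal{X}$ be a set of representatives of the Galois conjugacy classes in $\Irr G$.
\begin{description}
\item[(i)] For $\chi\in\Irr G$, the following hold:
\begin{description}
\item[(a)] $\mathcal{G}_\chi$ has at most $\chi(1)^{O(t)}$ leaves, and its directed paths have at most $\log\chi(1)$ edges;
\item[(b)] $\chi$ is monomial if, and only if, $\mathcal{G}_\chi$ has a leaf $(H,\lambda)$ with $\lambda$ linear. For every such leaf, $\lambda^G=\chi$.
\end{description}
\item[(ii)] Choose one such leaf in each tree $\mathcal{G}_\chi$, $\chi\in\mathcal{X}$, which has one. The resulting pairs $(H,\ker\lambda)$ form a complete and irredundant set of Shoda pairs of $G$.
\item[(iii)] From the multiplication table of $G$, one can compute this set and decide whether $G$ is monomial in deterministic time $|G|^{O(\log\log|G|)}$.
\item[(iv)] If $G\in\mathcal{C}$, then every $\mathcal{G}_\chi$ is a path, and the time is polynomial in $|G|$.
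\end{description}
\end{theorem}

We need one lemma for each of rules 2 and 3. In both proofs we may assume that $\psi$ is faithful. Indeed, if $\psi=\lambda^J$ with $\lambda$ linear, then $\ker\psi$ is the core of $\ker\lambda$ in $J$. The first lemma is the observation of Isaacs mentioned in the introduction.

\begin{lemma}\label{cliff}
In rule 2, if $\psi$ is monomial, then so is $\eta$.
\end{lemma}
{\bf Proof.} Let $\psi=\lambda^J$, where $\lambda$ is a linear character of $H$. Then $\lambda^{HA}$ is irreducible. Its restriction to $A$ is the sum of the $[A:H\cap A]$ extensions of $\lambda_{H\cap A}$ to $A$, so $H$ permutes these extensions transitively. After conjugating $(H,\lambda)$ in $J$, we may assume that $\varphi$ is one of them.

Let $H_1$ be the stabilizer of $\varphi$ in $H$. The formula $\mu(ha)=\lambda(h)\varphi(a)$ defines a linear character of $H_1A$, and
\[
[HA:H_1A]=[H:H_1]=[A:H\cap A]=[HA:H].
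\]
The characters $\mu$ and $\lambda$ agree on $H_1A\cap H=H_1$. By Mackey's formula, $\lambda^{HA}$ is a constituent of $\mu^{HA}$, and comparing degrees shows that the two are equal. Hence $\mu^J=\psi$. The character $\mu^{I_J(\varphi)}$ is thus irreducible, lies over $\varphi$ and induces $\psi$. It is therefore $\eta$. $\Box$

\begin{lemma}\label{rigid}
Let $(J,\psi)$ be rigid, and put $X=J/Z(\psi)$.
\begin{description}
\item[(i)] $F(X)$ is a direct product of minimal normal subgroups of $X$.
\item[(ii)] If $\psi=\lambda^J$ for a linear character $\lambda$ of $H$, then $Z(\psi)\le H$, and $H/Z(\psi)$ is a non-trivial core-free subgroup of $X$.
\end{description}
\end{lemma}
{\bf Proof.} As $\psi$ is faithful, $Z=Z(\psi)$ is the centre of $J$, and it is cyclic.

(i) This argument is standard. Put $P=F(J)$, so that $F(X)=P/Z$. If $P$ had class $r\ge3$, the term $\gamma_{r-1}(P)$ of its lower central series would be abelian, normal and non-central. So $P$ has class at most $2$. Its centre is $Z$, and commutation defines a non-degenerate $J$-invariant pairing on the abelian group $P/Z$ with values in $Z$. If $U\le P/Z$ is normal in $X$, then $U\cap U^\perp$ has an abelian normal preimage and so is trivial. Since $Z$ is cyclic, $|U||U^\perp|=|P/Z|$. Hence $U^\perp$ is a complement to $U$ in $F(X)$ which is normal in $X$, and (i) follows.

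(ii) Shoda's criterion gives $Z\le H$. If $H=Z$, it also gives $J=H$, which is impossible as $\psi$ is non-linear. Suppose that $N\le H$ is normal in $J$. Its derived subgroup is normal in $J$ and lies in $\ker\lambda$, so it is trivial. Thus $N$ is abelian, and $N\le Z$. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} (i) The degree of the character is at least halved along each edge, which bounds the length of the paths. Choose $v=O(t)$ such that all the sets of Theorem \ref{cover} are $v$-thin. We show by induction on $\psi(1)$ that at most $\psi(1)^{v+1}$ leaves can be reached from a vertex $(J,\psi)$.

This is clear for a leaf, and it follows at once by induction under rule 2. Under rule 3, fix $M$. Each admissible $\eta$ is a constituent of $\psi_M$ of degree $\psi(1)/[J:M]$, so there are at most $[J:M]$ of them. The number of leaves is then at most
\[
\sum_M[J:M]\left(\frac{\psi(1)}{[J:M]}\right)^{v+1}
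=\psi(1)^{v+1}\sum_M[J:M]^{-v}\le\psi(1)^{v+1}.
\]
This proves (a).

Every vertex $(J,\psi)$ satisfies $\psi^G=\chi$. So for (b) it suffices to show that if $\psi$ is monomial and non-linear, then some successor of $(J,\psi)$ has a monomial character. Under rule 2 this is Lemma \ref{cliff}. Under rule 3, write $\psi=\lambda^J$ with $\lambda$ a linear character of $H$. By Lemma \ref{rigid} and Theorem \ref{cover}, $H\le M$ for some $M$ with $M/Z(\psi)\in\mathcal{M}(J/Z(\psi))$. The character $\lambda^M$ induces $\psi$, so it is irreducible. Hence $(M,\lambda^M)$ is the required successor.

(ii) Galois conjugates of a monomial character are monomial, and the equivalence classes of Shoda pairs correspond bijectively to the Galois classes of monomial irreducible characters. So (ii) follows from (i)(b).

(iii) Character tables can be computed from multiplication tables in deterministic polynomial time \cite{BR}. A group has a non-central abelian normal subgroup if, and only if, the normal closure of some element is such a subgroup. So the test for rigidity and rule 2 take polynomial time. Rule 3 can be carried out quickly by Theorem \ref{cover}. By (i)(a), the trees have $|G|^{O(t)}$ vertices in all. Finally, $G$ is monomial exactly when every tree has a leaf with a linear character.

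(iv) If $G\in\mathcal{C}$, no pair is rigid, so rule 3 is never used. $\Box$

\begin{remark}\rm
For $G\in\mathcal{C}$, the path $\mathcal{G}_\chi$ is the chain of Clifford correspondents used in the proof of Theorem 1 of \cite{BK2}. The new part of the construction is rule 3.
\end{remark}

\begin{remark}\rm
In general, (A) and (B) depend on the classification of finite simple groups. For solvable $G$, and in particular for monomial $G$, we need only Passman's case of (A), and (B) is not used. The proof is then independent of the classification.
\end{remark}

\section{Examples}
In both examples the root of the tree is rigid, so Clifford's correspondence for abelian normal subgroups makes no progress.

\subsection{Example 1}
Let $G=\operatorname{GL}_2(3)$, let $B$ be its subgroup of upper triangular matrices, and let $\lambda:B\to\{\pm1\}$ give the top left entry. Then $\chi=\lambda^G$ is faithful and irreducible of degree $4$. The only non-trivial abelian normal subgroup of $G$ is its centre $Z$, so $(G,\chi)$ is rigid. In $G/Z\cong S_4$, the subgroup $B/Z$ is the normalizer of a Sylow $3$-subgroup, and so belongs to $\mathcal{L}_3$. Hence $(B,\lambda)$ is a leaf of $\mathcal{G}_\chi$.

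The character $\chi$ is also induced from a character of degree $2$ of $\operatorname{SL}_2(3)$, which is not monomial. So rule 3 cannot be replaced by passing to an arbitrary subgroup from which $\chi$ is induced.

\subsection{Example 2}
We show that the exponent $O(t)$ in Theorem \ref{cover} cannot be replaced by $o(t)$. This remains true for solvable groups, even if only the subgroups occurring in Shoda pairs are to be covered.

Let $R=\langle a,b\rangle$ be non-abelian of order $27$ and exponent $3$. Form $J_0=(Q_8\circ Q_8)\rtimes R$, where $a$ and $b$ act by automorphisms of order $3$ on the first and second factor respectively, each centralizing the other factor. The centre of $J_0$ is cyclic of order $6$, and the quotient by it is $X_0\cong A_4\times A_4$. Multiplying an extension of the character of degree $4$ of $Q_8\circ Q_8$ by an irreducible character of degree $3$ of $R$, we get a faithful irreducible character $\psi_0$ of degree $12$. Since $12^2=|X_0|$, it is the only irreducible character over its central character.

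The group $J_0$ has an automorphism $\iota$ of order $2$ which inverts $a$ and $b$ and fixes the centre pointwise. For $n\ge4$, the group $\Gamma=\langle\iota\rangle\wr S_n$ therefore acts on $J_0^n$ and fixes $\theta=\psi_0\times\dots\times\psi_0$. Let $J$ be the quotient of $J_0^n\times J_0^n$ by the kernel of $\theta\times\bar\theta$, and let $\psi$ be the resulting faithful character. Then $|J|=6\cdot144^{2n}$ and $J/Z(J)=X_0^n\times X_0^n$. Each minimal normal subgroup of $J/Z(J)$ has a non-abelian preimage, so $(J,\psi)$ is rigid.

For $\gamma\in\Gamma$, let $H_\gamma$ be the product of $Z(J)$ and the image of $\{(\gamma x,x)\mid x\in J_0^n\}$. As $\theta\bar\theta$ contains the trivial character, the restriction of $\psi$ to $H_\gamma$ has a linear constituent. Since $[J:H_\gamma]=144^n=\psi(1)$, that constituent induces $\psi$.

Let $M$ be a proper subgroup of $J$ containing some $H_\gamma$. The set $N=\{x\in X_0^n\mid(x,1)\in M/Z(J)\}$ is a normal subgroup of $X_0^n$ of index $[J:M]$. Let $\pi:X_0^n\to X_0^n/N$ be the natural map. Then $H_\delta\le M$ if, and only if, $\pi\delta=\pi\gamma$. So the proportion of $\delta\in\Gamma$ with $H_\delta\le M$ is the reciprocal of the size of the $\Gamma$-orbit of $\pi$.

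Let $\pi_1,\dots,\pi_n$ be the restrictions of $\pi$ to the factors $X_0$, and let $j\ge1$ be the number of distinct non-trivial maps among them. Then $[J:M]\le144^j$. If the $\pi_i$ take $r\ge2$ distinct values, permuting them gives at least
\[
n(n-1)\cdots(n-r+2)\ge(n/3)^{r-1}\ge(n/3)^{j/2}
\]
different maps. If they are all equal, then $j=1$ and their common image is abelian. In that case $\pi_1\iota\ne\pi_1$, and the orbit has at least $2^n$ elements. In either case the proportion is at most
\[
(n/3)^{-j/2}\le[J:M]^{-s_0},\qquad\text{where } s_0=\frac{\log(n/3)}{2\log144}.
\]
Consequently, any set of proper subgroups which covers all the $H_\gamma$ satisfies $\sum[J:M]^{-s_0}\ge1$, and is not $s$-thin for any $s<s_0$. As $n\to\infty$, the ratio $s_0/\log\log|J|$ tends to a positive constant.

The example shows that a polynomial bound in Theorem \ref{main}(iii) cannot be obtained by sharpening Theorem \ref{cover}. It is not a lower bound for the problem itself, where one Shoda pair for each character is enough. We do not know whether a complete and irredundant set of Shoda pairs of an arbitrary finite group can be found in polynomial time.

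\end{document}
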